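\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Distributing quantum circuits with provable guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum circuit can be spread over $k$ processors by partitioning a hypergraph, at the price of one Bell pair per cut. We prove that no protocol which applies each gate once, as a black box, is cheaper than the best partition, and we give a counterpart for processors with limited memory. For any given allocation of the qubits, we get within a factor $3/2-1/k$ of this optimum in polynomial time; the published guarantee was logarithmic. We also show that the problem is APX-hard for three processors, confirming its conjectured NP-hardness. If protocols may exploit the algebra of CZ gates, we attain the optimum on three processors and a factor $2-2/k$ in general.
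\end{abstract}

\maketitle

\section{Introduction}

A circuit that does not fit in one quantum processing unit (QPU) can be run on several, provided they share Bell pairs, also called ebits. Ebits are much more expensive than local gates or classical messages, so a compiler should use as few as it can.

Andr\'es-Mart\'inez and Heunen~\cite{AH} turned this task into hypergraph partitioning. Each partition of their hypergraph describes a distributed circuit built from a standard primitive, the cat-entangler, and each cut consumes one ebit. Their reduction underlies much later work~\cite{SGR,ChaLee,Hetero,Burt}, but leaves two questions open:
\begin{itemize}
\item \emph{Are the cuts necessary?} A general protocol may encode the data, make collective measurements, and decide while running where to apply each gate. Might it need fewer ebits than every partition?
\item \emph{Can a good partition be found?} Suppose the qubits have already been allocated to QPUs, so that only the gates remain to be placed. The published approximation ratio for this step is logarithmic in the size of the circuit~\cite{SGR}, and its NP-hardness has remained a conjecture~\cite{ChaLee}.
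\end{itemize}

This paper addresses both. Among all protocols that treat the gates as black boxes, the number of cuts is exactly the optimal ebit count. For a given allocation, we can get within a factor $3/2-1/k$ of it on $k$ QPUs, but not arbitrarily close unless $\mathrm{P}=\mathrm{NP}$.

We begin by defining the protocols we compete against and reviewing earlier work. We then present the lower bounds and the algorithm. Finally, we compare the guarantees with the literature and examine what changes when the CZ gates are no longer black boxes.

\section{Distributed Quantum Computing}

\subsection{Distributed protocols}

A circuit is a list of gates on $n$ wires. Each gate is declared to be either \emph{diagonal} in the computational basis, acting on at most $r$ wires, or \emph{general}, acting on one wire. In~\cite{AH} the CZ and CCZ gates are diagonal and the one-qubit gates are general.

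There are $k\geq2$ QPUs, and each input qubit starts in a prescribed one. A \emph{protocol} is a finite decision tree with three kinds of step:
\begin{itemize}
\item \emph{Local operation.} A QPU applies any measurement, given by finitely many Kraus operators, to its own qubits, and announces the outcome. The operators may change the number of qubits it holds.
\item \emph{Ebit generation.} Any two QPUs receive the halves of a state $(\ket{00}+\ket{11})/\sqrt2$.
\item \emph{Gate call.} A QPU applies one gate of the circuit to qubits of its choice.
\end{itemize}
Each step may depend on all earlier outcomes. This covers local operations and classical communication (LOCC), since a qubit can be discarded by measuring it and ignoring the result. A path $\tau$ from the root to a leaf is a \emph{run}, and $e(\tau)$ is its number of ebits. Every run calls each gate exactly once and ends with only the output qubits left.

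We call a protocol \emph{faithful} if it implements the circuit exactly, and implements the perturbed circuit whenever the called gates are perturbed by a sufficiently small amount. Diagonal gates are perturbed among diagonal unitaries, and general gates among all unitaries. This is our meaning of `black box'. A faithful protocol may know the nominal gates, and may call them out of order or on encoded data.

\subsection{Nonlocal gates and hypergraphs}

The general gates divide each wire into \emph{segments}. A segment starts at its \emph{source}, an input or a general gate, and ends at its \emph{sink}, a general gate or an output. The hypergraph of the circuit has a vertex for every input, output and gate. Each segment $s$ is a hyperedge, containing its source, its sink and the diagonal gates in between.

A \emph{placement} $f$ maps vertices to QPUs. Its number of cuts is
\begin{equation}
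\chi(f)=\sum_{s}\bigl(\lvert f(s)\rvert-1\bigr).
\end{equation}
Every run $\tau$ determines a placement $f_\tau$, which records where the inputs start, the gates are called and the outputs end.

An \emph{allocation} $h$ gives each wire, and hence each segment, a home QPU. A placement is \emph{static} for $h$ if the input, output and one-qubit gates of every wire are at its home. Merging these vertices into one vertex per wire recovers the hypergraph of~\cite{AH}. We write $\chi^*(h)$ for the fewest cuts of a static placement.

Any placement $f$ can be realised by a faithful protocol with $\chi(f)$ ebits. A cat-entangler spends one ebit to make a linked copy $\ket{x}\mapsto\ket{x}\ket{x}$ of a qubit in another QPU~\cite{EJPP,YL}. Make such a copy of $s$ in every QPU of $f(s)$ other than that of the source, and apply the diagonal gates to the copies. Just before the sink, remove all copies but the one the sink needs. Each removal is an $X$ measurement and a $Z$ correction, and costs no ebits. Non-static placements thus include qubit teleportation, as in~\cite{Burt}.

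\subsection{The circuit distribution problem}

Choosing both the allocation and the placement is NP-hard~\cite{AH}. Sundaram, Gupta and Ramakrishnan~\cite{SGR} separated the two choices, and called the computation of $\chi^*(h)$ \emph{migration selection under general coverage}. They solved it exactly when every gate must run at the home of one of its wires, and gave a logarithmic approximation in general. Cha and Lee~\cite{ChaLee} solve it by integer programming.

A better baseline follows from general results. The number of cuts is a sum over QPUs of a submodular function, which counts the segments reaching that QPU from another home. So the $(2-2/k)$-approximation for submodular multiway partition applies~\cite{CE,EVW}. The ratio $3/2-1/k$ is known for symmetric functions~\cite{CE}, but ours is not symmetric. The symmetric version charges $\lvert f(s)\rvert$ for a cut hyperedge, which can be twice its ebit count.

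Lower bounds against arbitrary protocols mostly concern two parties. They include the operator Schmidt rank~\cite{SG} and the cost of applying one unknown gate remotely~\cite{Huelga}. Matsui et al.~\cite{Matsui} attain the former for Clifford circuits on two QPUs with constant extra memory. Laakkonen~\cite{Laakkonen} gives asymptotically optimal worst-case Clifford synthesis for more QPUs. Rules that use the algebra of particular gates can beat hypergraph partitioning~\cite{Wu,Hetero}, though without a guarantee.

Closest to our lower bound is the recent result that packing spanning trees is the optimal way to distil GHZ states from a network of Bell pairs~\cite{IRT,SE}; see also~\cite{Sun}. It explains why a hyperedge spanning $k$ QPUs should cost $k-1$ ebits. Those works treat state conversion, whereas we need gate calls, adaptive placement and bounded memory, so we give an independent proof. It borrows the comparison with a product experiment from secret key converses~\cite{TW}, and the division of time into epochs from Hong and Kung~\cite{HK}.

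\section{Optimal circuit distribution}

This section states the main results and explains why they hold. The proofs are in Appendices A to C.

\subsection{Every cut costs an ebit}

To include inexact protocols, we test them with gates that keep a quantum record. Each input is half of a fresh Bell pair. Each general gate stores the qubit it receives and emits half of a fresh Bell pair. Each diagonal gate makes linked copies of its qubits and stores them. The ideal circuit then produces one GHZ state per segment. The \emph{fidelity} $F$ of a protocol is the probability that its final state passes the projection onto this ideal state.

\medskip\noindent
\textbf{Theorem 1} \emph{For every circuit and every $k$:}
\begin{itemize}
\item[(a)] \emph{The runs of a faithful protocol satisfy $\E\,2^{\chi(f_\tau)-e(\tau)}\leq1$, and hence $\E\,e(\tau)\geq\E\,\chi(f_\tau)$.}
\item[(b)] \emph{Any protocol with $e(\tau)\leq\chi(f_\tau)-\Delta$ in every run has $F\leq2^{-\Delta/(k-1)}$.}
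\end{itemize}

Fix any family of allowed placements, for instance the load-balanced static ones of~\cite{AH}. By the theorem, the best partition in the family is optimal among all faithful protocols that respect it, even on average.

The idea is to run the protocol a second time with every ebit replaced by noise. The QPUs are then independent, given their announcements, so each QPU reached by a segment guesses its bit only half of the time. In the real protocol they always agree. One ebit can raise the likelihood of such agreement by at most a factor of two, so each cut needs its own ebit.

Appendix A also shows that, for static placements and gates $\exp(i\theta Z\otimes Z)$, the bound $\chi^*(h)$ survives when only the angles of these gates are perturbed.

\subsection{Limited memory}

The protocol that realises $\chi(f)$ may store many copies at once. With little memory, a QPU must drop copies and fetch them again, like a cache~\cite{Belady}. Arbitrary protocols cannot avoid this cost.

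\medskip\noindent
\textbf{Theorem 2} \emph{Suppose a faithful protocol calls the gates in circuit order, follows a static placement fixed in advance, and never holds more than $c_i$ qubits in QPU $i$. Let $E$ be its expected ebit count. From the placement and the numbers $c_i$, one can compute in polynomial time a cat-entangler protocol with at most $E$ ebits, in which QPU $i$ holds its $n_i$ wires and at most $c_i+r$ further qubits.}

\emph{If every wire carries a one-qubit gate between any two consecutive multi-qubit gates, then $c_i-n_i+r$ further qubits suffice.}
\medskip

Since $n_i\leq c_i$, the memory at most doubles, up to the additive $r$. In the second case it grows only by $r$.

\subsection{Finding the partition}
\label{sec:alg}

Fix an allocation $h$. Give each vertex $v$ a probability vector $y_v$ over the QPUs, concentrated on the home if $v$ is an input, an output or a one-qubit gate. Our algorithm has three steps:
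\begin{enumerate}
\item Solve the linear program that minimises
\begin{equation}\label{eq:lp}
\sum_s\ \sum_{i\neq h(s)}\ \max_{v\in s}y_{v,i}.
\end{equation}
\item Draw a uniformly random order of the QPUs and, independently, a uniform $\theta\in(0,1)$.
\item Place each $v$ in the first QPU $i$ with $y_{v,i}>\theta$, or in the last QPU if there is none.
\end{enumerate}
This is the threshold rounding of C\u{a}linescu, Karloff and Rabani~\cite{CKR}. Their analysis is for graph edges. Ours handles hyperedges of any size, using the fact that each contains a vertex whose QPU is fixed.

\medskip\noindent
\textbf{Theorem 3} \emph{The algorithm returns a static placement with at most $(3/2-1/k)\,\chi^*(h)$ cuts in expectation, for diagonal gates on any number of wires.}
\medskip

For fixed $k$, trying every order and every relevant threshold makes the algorithm deterministic. Together with Theorem 1 this gives our main guarantee.

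\medskip\noindent
\textbf{Corollary} \emph{Given a circuit and an allocation, a randomised polynomial-time algorithm builds a distributed circuit whose expected ebit count is at most $3/2-1/k$ times that of any faithful protocol whose placements are static for that allocation.}
\medskip

The algorithm is exact for two QPUs. For three, some constant loss is unavoidable.

\medskip\noindent
\textbf{Theorem 4} \emph{Computing $\chi^*(h)$ is APX-hard for $k=3$, even for circuits of CZ gates only and allocations with equally many wires in each QPU.}

\section{Results}

Table~\ref{tab} compares our guarantees with earlier ones. They hold for every circuit; we report no experiments.

\begin{table}[h]
\caption{Guarantees for a given allocation.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
 & Before & Here\\
\hline
Ratio & logarithmic~\cite{SGR} & $3/2-1/k$\\
 & $2-2/k$, via~\cite{EVW} & \\
Ratio for $k=3$ & $4/3$, via~\cite{EVW} & $7/6$\\
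Compared with & cat-entanglers & faithful protocols\\
Hardness & conjectured & APX-hard\\
\hline
\end{tabular}
\end{table}

As an example, take one diagonal gate on each pair of $n$ wires, with $n/k$ wires per QPU. Wires that are never copied must all share a home, and copying every other wire to that home suffices. Hence $\chi^*(h)=n-n/k$, and by Theorem 1 no faithful protocol with static placements does better.

That solution makes one QPU hold $n$ qubits. Suppose instead that each QPU holds at most $2n/k$. Appendix B shows that any fixed order of the gates and fixed static placement then needs at least
\begin{equation}\label{eq:alltoall}
k(n-1)/32-2n
\end{equation}
ebits on average. Copying each wire to each other QPU in turn uses at most $n(k-1)$. So for large $k$ the memory limit raises the optimal cost from $\Theta(n)$ to $\Theta(nk)$.

\subsection*{Bonus: Exploiting CZ gates}

Faithfulness cannot be dropped from Theorem 1. If all gates in the example are CZ gates, $k-1$ ebits suffice, as we now show.

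Consider circuits of CZ gates and general one-qubit gates, with an allocation $h$. A \emph{CZ-aware} protocol may realise the CZ gates in any way it likes, without calling them. It must keep inputs, outputs and calls of one-qubit gates at home, and be faithful to the one-qubit gates. Let $\Gamma$ be the binary matrix whose entry $\Gamma_{st}$ is the parity of the number of CZ gates between segments $s$ and $t$. Let $\rho_i$ be the rank over $\mathbb F_2$ of its block between the segments with home $i$ and all the others.

\medskip\noindent
\textbf{Theorem 5} \emph{A CZ-aware protocol with $\sum_i\rho_i-\max_i\rho_i$ ebits can be found in polynomial time. This is within a factor $2-2/k$ of the least expected ebit count of any CZ-aware protocol. For $k\leq3$, an optimal CZ-aware protocol can be found in polynomial time.}
\medskip

Appendix D derives this from Theorem 1 and standard facts about graph states. In the example every $\rho_i$ equals $1$. Cat-entangler protocols are CZ-aware, so on three QPUs we can efficiently match or beat the best partition, although finding that partition is NP-hard.

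\section{Discussion and further work}

We have shown that hypergraph cuts measure the true communication cost of black-box gates, and that for a given allocation this cost can be approximated within $3/2$. A compiler that beats the best partition must therefore rely on the particular values of some gates. Several problems remain:
\begin{itemize}
\item \emph{Allocation.} Theorem 1 covers the choice of allocation, but our algorithms take it as given. They can be run after any partitioner, keeping the better of the two results.
\item \emph{The best ratio.} We do not know where the threshold lies between Theorems 3 and 4, nor the complexity of the CZ-aware problem for $k\geq4$.
\item \emph{Memory.} The protocols of Theorems 3 and 5 may need a lot of space. Theorem 2 handles memory limits for a given placement, but does not find a good one.
\item \emph{Topology.} As in~\cite{AH}, an ebit costs the same between any two QPUs. Sparse networks are not treated.
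\end{itemize}

\section*{Appendix A}

This appendix proves Theorem 1. Let $G$ assign a matrix to each gate, diagonal for diagonal gates but not necessarily unitary. Write $C(G)$ for the operator of the circuit, and $K_\tau(G)$ for the Kraus operator of run $\tau$ from inputs to outputs. Both are linear in each gate.

\medskip\noindent
\textbf{Lemma 1} \emph{For a faithful protocol there are constants $\gamma_\tau$ with $K_\tau(G)=\gamma_\tau C(G)$ for all $G$.}

\emph{Proof.} Choose connected open neighbourhoods of the gates, within their unitary groups, on whose product the protocol is correct. Every Kraus operator of a unitary channel is a multiple of that unitary, so $K_\tau(G)=\gamma_\tau(G)C(G)$ there.

Fix all gates but one, and let $\mathcal A$ be the algebra of matrices allowed for that gate. Its neighbourhood $\mathcal N$ spans $\mathcal A$, because the tangent space of the unitary group does. As a map on $\mathcal A$, $C$ is linear and injective. Hence $C^{-1}\circ K_\tau$ is a linear map on $\mathcal A$ with every $U\in\mathcal N$ as an eigenvector. The eigenvalue $\gamma_\tau$ is continuous in $U$ and takes finitely many values, so it is constant.

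Varying one gate at a time shows that $\gamma_\tau$ is constant on the whole product. Multilinearity extends the identity to all $G$. \hfill$\square$
\medskip

Let $S$ be the set of segments and $x\in\{0,1\}^S$. Substitute matrices for the vertices as follows:
\begin{itemize}
\item the input or output on segment $s$ becomes $\ket{x_s}$ or $\bra{x_s}$, respectively;
\item a general gate from segment $s$ to segment $t$ becomes $\ket{x_t}\bra{x_s}$;
\item a diagonal gate becomes the projector onto the bits that $x$ gives its segments.
\end{itemize}
This turns $C$ into the number $1$, and $K_\tau$ into a number $a_\tau(x)$. For a faithful protocol $a_\tau(x)=\gamma_\tau$, and run $\tau$ has probability $p(\tau)=\lvert\gamma_\tau\rvert^2$.

Now split the steps of each QPU into consecutive \emph{epochs}, deciding each break from the outcomes announced so far. Inputs belong to the first epoch of their QPU and outputs to the last. For an epoch $P$ of run $\tau$, let
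\begin{itemize}
\item $e_P$ be the number of ebit halves it receives;
\item $m_P$ be the number of qubits it inherits from the previous epoch, or $0$ if there is none;
\item $b_P$ be the number of segments with source in $P$;
\item $d_P$ be the number of other segments with a vertex in $P$.
\end{itemize}
Put $m(\tau)=\sum_Pm_P$ and $d(\tau)=\sum_Pd_P$, and note that $\sum_Pe_P=2e(\tau)$. Below, $\E_x$ averages over uniform $x$.

\medskip\noindent
\textbf{Lemma 2} \emph{For any protocol there is a probability distribution $q$ on runs, and for each run there are functions $w_P\geq0$, such that}
\begin{align}
\lvert a_\tau(x)\rvert^2&\leq\prod_Pw_P(x),\label{eq:w1}\\
\prod_P\E_xw_P(x)&\leq q(\tau)\,2^{e(\tau)+m(\tau)-d(\tau)}.\label{eq:w2}
\end{align}

\emph{Proof.} After the substitution, the steps of $P$ compose to an operator $T_P(x)$. It maps the inherited qubits and ebit halves to the qubits passed on. The number $a_\tau(x)$ is $2^{-e(\tau)/2}$ times a contraction of these operators, in which each index joins two different epochs.

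By Cauchy--Schwarz, contracting two tensors over all their shared indices gives a tensor whose Frobenius norm is at most the product of theirs. Repeating this proves \eqref{eq:w1} with
\[
w_P(x)=2^{-e_P/2}\,\lVert T_P(x)\rVert_2^2 .
\]

To define $q$, execute the same decision tree in a dummy experiment. Every input and every ebit half is maximally mixed. At each break, the memory of the QPU is replaced by maximally mixed qubits. A diagonal gate measures its qubits in the computational basis. A general gate measures its qubit in that basis and emits a uniformly random bit. The outputs are measured too. These extra outcomes are not announced. All these operations preserve the trace, so the probabilities $q(\tau)$ of the runs sum to $1$.

Along a given run, no quantum system passes between epochs. Hence $q(\tau)=\prod_Pq_P$, where
\[
q_P=2^{-e_P-m_P-b_P}\sum_z\lVert T_P[z]\rVert_2^2 .
\]
Here $z$ lists the bits emitted and measured at the vertices in $P$, and $T_P[z]$ is the corresponding operator.

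The operator $T_P(x)$ depends on $b_P+d_P$ bits of $x$. Each value of these bits gives a different list $z$, with $T_P(x)=T_P[z]$. Therefore
\[
\E_x\lVert T_P(x)\rVert_2^2\leq2^{e_P+m_P-d_P}q_P .
\]
Multiplying over $P$ gives \eqref{eq:w2}. \hfill$\square$
\medskip

\emph{Proof of Theorem 1(a).} Take a run of a faithful protocol with $p(\tau)>0$. By \eqref{eq:w1}, $\log p(\tau)\leq\sum_P\log w_P(x)$ for every $x$. Average over $x$, then use the concavity of the logarithm and \eqref{eq:w2}. This gives $p(\tau)\leq q(\tau)2^{e+m-d}$. Summing over runs and applying Jensen's inequality,
\begin{equation}\label{eq:master}
\E\,2^{d-m-e}\leq1,\qquad \E\,e\geq\E\,(d-m).
\end{equation}
With one epoch per QPU we have $m=0$ and $d=\chi(f_\tau)$. \hfill$\square$
\medskip

\emph{Proof of Theorem 1(b).} In the test, let $\ket{\hat x}$ be the basis state in which every recorded or output qubit of segment $s$ holds $x_s$. The ideal state is $2^{-\lvert S\rvert/2}\sum_x\ket{\hat x}$. The unnormalised state of run $\tau$ has amplitude $2^{-\lvert S\rvert/2}a_\tau(x)$ on $\ket{\hat x}$. So if $p'(\tau)$ is the probability of the run in the test,
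\[
F=\sum_\tau\lvert\E_xa_\tau\rvert^2,\qquad \E_x\lvert a_\tau\rvert^2\leq p'(\tau).
\]
Use one epoch per QPU. Lemma 2 and H\"older's inequality for $k$ functions give
\[
\E_x\lvert a_\tau\rvert^{2/k}\leq\bigl(2^{-\Delta}q(\tau)\bigr)^{1/k}.
\]
A second use of H\"older's inequality gives
\begin{align*}
(\E_x\lvert a_\tau\rvert)^2
&\leq\bigl(\E_x\lvert a_\tau\rvert^{2/k}\bigr)^{\frac{k}{k-1}}\bigl(\E_x\lvert a_\tau\rvert^{2}\bigr)^{\frac{k-2}{k-1}}\\
&\leq2^{-\frac{\Delta}{k-1}}\,q(\tau)^{\frac1{k-1}}\,p'(\tau)^{\frac{k-2}{k-1}} .
\end{align*}
The weighted geometric mean of two probability distributions sums to at most $1$, and the bound follows. \hfill$\square$

\medskip\noindent
\textbf{Proposition} \emph{Let all diagonal gates have the form $\exp(i\theta Z\otimes Z)$, and weaken faithfulness by perturbing only their angles, along with the general gates. A protocol whose placements are static for $h$ still has $\E\,e\geq\chi^*(h)$.}

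\emph{Proof.} Global phases do not affect correctness, so Lemma 1 holds with the algebra spanned by $I$ and $Z\otimes Z$. Replace a gate on segments $s,t$ by the projector onto parity $x_s\oplus x_t$, and let it measure that parity in the dummy experiment. Use one epoch per QPU.

Now $T_P(x)$ depends on $x$ through a linear map, which lists the bits of the home segments and the parities of the gates in $P$. Write its rank as $b_P+d'_P$. Its value is uniform on its image, and different values give different lists $z$. So \eqref{eq:master} holds with $d'=\sum_Pd'_P$ in place of $d$.

Form the graph whose edges are the gates in $P$ and whose vertices are their segments. A component containing a home segment contributes its number of non-home segments to $d'_P$. Any other component contributes its size minus one; move its gates to the home of one of its segments. After doing this for every $P$, each component needs at most as many copies as it contributes. Hence $\chi^*(h)\leq d'$. \hfill$\square$

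\section*{Appendix B}

This appendix proves the results on limited memory.

\medskip
\emph{Proof of Theorem 2.} Fix QPU $i$ and put $c=c_i$. Let $g_1,\dots,g_T$ be the multi-qubit gates placed there, in order. Let $R_t$ be the set of segments of $g_t$ whose home is not $i$. Whenever a segment occurs in $R_t$ and next in $R_{t'}$, create an interval $I=\{t,\dots,t'-1\}$. \emph{Keeping} $I$ means storing the copy from $g_t$ until $g_{t'}$, which saves one ebit.

Choose as many intervals as possible, with each $t\in\{1,\dots,T-1\}$ in at most $c$ of them. The constraint matrix has consecutive ones in each column, so it is totally unimodular. The linear relaxation and its dual therefore have integral optima, and can be solved in polynomial time~\cite{Schrijver}. The dual minimises $c\sum_t\beta_t+\sum_I\alpha_I$ over $\alpha,\beta\geq0$, subject to $\alpha_I+\sum_{t\in I}\beta_t\geq1$. We may take its optimum to be $0/1$-valued. So for some set $B$, the number of kept intervals is
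\[
c\lvert B\rvert+\lvert\{I: I\cap B=\varnothing\}\rvert .
\]

Our protocol fetches the missing copies just before each gate, and afterwards removes those it does not keep. Between gates it stores at most $c$ copies. It needs at most $r$ more qubits for a gate, or one more to serve another QPU. The number $L_i$ of copies fetched by QPU $i$ is $\sum_t\lvert R_t\rvert$ minus the number of kept intervals.

In the given protocol, put a break right after the call of $g_t$ for each $t\in B$. An interval avoids $B$ exactly when both of its gates lie in one epoch. Hence
\[
L_i=\sum_{P}\Bigl\lvert\bigcup_{g_t\in P}R_t\Bigr\rvert-c\lvert B\rvert\leq\sum_P(d_P-m_P),
\]
where $P$ ranges over the epochs of QPU $i$. Summing over $i$ and using \eqref{eq:master} gives $\sum_iL_i\leq E$.

For the second statement take $c=c_i-n_i$. After each break, the next one-qubit gate on each home wire lies in the new epoch, and belongs to a segment that began earlier. This adds $n_i$ to $d_P$ for each break, while $m_P\leq c+n_i$. The same inequality follows. \hfill$\square$
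\medskip

\emph{Proof of bound \eqref{eq:alltoall}.} Each wire is a single segment. Put $c=2n/k$. End an epoch as soon as its gates have touched at least $2c$ wires from other homes. An epoch then touches at most $2c+1$ such wires and at most $c$ home wires. So it contains at most $(4c)^2/2$ gates.

There are $n(n-1)/2$ gates, and hence at least $n(n-1)/(16c^2)-k$ breaks. Each break ends an epoch with $d_P\geq2c$, and adds at most $c$ to $m$. By \eqref{eq:master}, the expected ebit count is at least $n(n-1)/(16c)-kc$, which is \eqref{eq:alltoall}. \hfill$\square$

\section*{Appendix C}

This appendix proves the approximation ratio and the hardness result.

\medskip
\emph{Proof of Theorem 3.} A static placement is an integral solution of \eqref{eq:lp} of the same cost, so the optimum is at most $\chi^*(h)$. Vertices concentrated on their home are rounded to it, so the output is static.

Fix a segment $s$ with home $o$. Put $M_i=\max_{v\in s}y_{v,i}$ and $\mu=\sum_{i\neq o}M_i$, and note that $M_o=1$. It suffices to show that $s$ is cut at most $(3/2-1/k)\mu$ times in expectation.

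For a set $Q$ of QPUs, define
\[
\Phi_Q(\theta)=\sum_{j\in Q}\min(M_j,\theta)+\sum_{j\notin Q}M_j .
\]
Call QPU $i$ \emph{active} if $M_i>\theta$; the home is always active. The function $\Phi_Q$ is continuous and piecewise linear, its slope is the number of active members of $Q$, and $\Phi_Q(1)=1+\mu$. Its value at $\theta$ does not change if inactive members are removed from $Q$.

Let $Q_i$ consist of $i$ and the QPUs before it in the random order. Call $i$ \emph{open} if it is active and $\Phi_{Q_i}(\theta)\geq1$.

Suppose $s$ has a vertex placed in $i$ and a vertex $v$ placed in a later QPU. Then $i$ is not last, so it is active. Moreover $y_{v,j}\leq\min(M_j,\theta)$ for all $j\in Q_i$, so $1=\sum_jy_{v,j}\leq\Phi_{Q_i}(\theta)$. Thus $i$ is open. Consequently $\lvert f(s)\rvert-1$ is at most the number of open QPUs other than the last one. We count these in three steps.
\begin{enumerate}
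\item \emph{Before the home.} A QPU $i\neq o$ is active with probability $M_i$, and independently precedes $o$ with probability $1/2$. So the expected number of open QPUs before $o$ is at most $\mu/2$.

\item \emph{From the home onwards.} Fix $\theta$, and let $A_t$ be the set of the first $t$ active QPUs. The expected number of open QPUs at or after $o$ is
\[
\sum_t\Pr[o\in A_t,\ \Phi_{A_t}(\theta)\geq1].
\]
Given the set $A_t$, each of its members is equally likely to be its last. So the sum equals
\[
\sum_tt\,\Pr[o\text{ is last in }A_t,\ \Phi_{A_t}(\theta)\geq1].
\]
When $o$ is last in $A_t$, we have $\Phi_{A_t}(\theta)=\Phi_{Q_o}(\theta)$, and $t$ is the slope of $\Phi_{Q_o}$. Averaging over $\theta$ therefore gives
\[
\E\int_0^1\Phi'_{Q_o}(\theta)\,\mathbf 1[\Phi_{Q_o}(\theta)\geq1]\,d\theta .
\]
For every order the integral is at most $\Phi_{Q_o}(1)-1=\mu$.

\item \emph{The last QPU.} Write $\Phi$ for the function of the set of all QPUs; it rises from $0$ to $1+\mu$. For fixed $\theta$, the last QPU is active with probability $\Phi'(\theta)/k$. So it is open with probability
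\[
\frac1k\int_0^1\Phi'(\theta)\,\mathbf 1[\Phi(\theta)\geq1]\,d\theta=\frac{\mu}{k}.
\]
\end{enumerate}
The expected number of cuts is thus at most $\mu/2+\mu-\mu/k$. \hfill$\square$
\medskip

\emph{Proof of Theorem 4.} We reduce from minimum vertex cover in cubic graphs, which is APX-hard~\cite{AK}. Components equal to $K_4$ can be solved separately. The remaining graph, with $\nu$ vertices and $3\nu/2$ edges, can be properly coloured by $\mathbb Z_3$ in polynomial time, by Brooks' theorem~\cite{Lovasz}. Label the QPUs by $\mathbb Z_3$ too, and build the following circuit.
\begin{itemize}
\item For a vertex $u$ of colour $j$, take a set $A_u$ of five wires with home $j$, and a set $B_u$ of four wires with home $j+1$. Apply a CZ gate between each wire of $A_u$ and each wire of $B_u$.
\item Name the ends of each edge $uw$ so that $u$ has colour $j$ and $w$ has colour $j+1$. Take a wire $t_{uw}$ with home $j+2$, and apply a CZ gate between it and each wire of $A_u\cup B_u\cup A_w$.
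\end{itemize}
Idle wires can be added to balance the allocation at no cost.

Each wire is one segment. So $\chi^*(h)$ is the least value of $\sum(\lvert D\rvert-1)$ over choices of a set $D$ of QPUs for each wire, where $D$ contains the home and the two sets of each gate intersect. We show that
\[
\chi^*(h)=11\nu/2+\kappa,
\]
where $\kappa$ is the size of a minimum vertex cover.

Given a cover $W$, copy $A_u$ to $j+1$ if $u\in W$, and copy $B_u$ to $j$ otherwise. This costs $4\nu+\lvert W\rvert$. If $u\in W$, copy $t_{uw}$ to $j+1$, where it meets all its neighbours. Otherwise $w\in W$, so $A_w$ has been copied to $j+2$, and copying $t_{uw}$ to $j$ suffices. The total is $11\nu/2+\lvert W\rvert$.

Conversely, take any solution. The wires of $A_u$ have the same home and neighbours and share no gate, so we may give all of them the smallest of their sets. Do the same for $B_u$. Each vertex $u$ then has one of three types:
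\begin{itemize}
\item \emph{Type 0:} the sets are $\{j\}$ for $A_u$ and $\{j,j+1\}$ for $B_u$, at cost $4$.
\item \emph{Type 1:} the sets are $\{j,j+1\}$ for $A_u$ and $\{j+1\}$ for $B_u$, at cost $5$.
\item \emph{Type 2:} anything else, at cost at least $8$.
\end{itemize}
If $u$ has type 0 or 1, one of its sets is $\{j\}$ or $\{j+1\}$, so $t_{uw}$ costs at least $1$. If both $u$ and $w$ have type 0, then $t_{uw}$ must reach both $j$ and $j+1$, and costs $2$.

Let $\nu_1$ and $\nu_2$ count the vertices of types 1 and 2, and let $\ell$ count the edges with both ends of type 0. A vertex of type 2 lies on three edges, so the total cost is at least
\[
(4\nu+\nu_1+4\nu_2)+(3\nu/2-3\nu_2+\ell).
\]
This equals $11\nu/2+\nu_1+\nu_2+\ell$. The vertices of types 1 and 2, together with one end of each of the $\ell$ edges, form a cover of size at most $\nu_1+\nu_2+\ell$.

This proves the formula, and turns any solution into a cover with no greater additive error. Since $\kappa\geq\nu/2$, we have $\chi^*(h)\leq12\kappa$. A $(1+\varepsilon)$-approximation of $\chi^*(h)$ therefore gives a $(1+12\varepsilon)$-approximation of $\kappa$. \hfill$\square$

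\section*{Appendix D}

This appendix proves Theorem 5. Put $\Omega(x)=\sum_{s<t}\Gamma_{st}x_sx_t$ modulo $2$, and consider the graph state
\[
\ket\Gamma=2^{-\lvert S\rvert/2}\sum_x(-1)^{\Omega(x)}\ket x ,
\]
with qubit $s$ held at the home of segment $s$. We first show that a CZ-aware protocol costs exactly as much as preparing $\ket\Gamma$ by LOCC.

\emph{From the state to the circuit.} We use gate teleportation~\cite{GC}. Go through the circuit in order, skipping the CZ gates. At the start of segment $s$, apply a CNOT from the wire to qubit $s$ of $\ket\Gamma$, and measure that qubit with outcome $u_s$. At the end of the segment, apply $Z$ to the wire if $(\Gamma u)_s=1$. This bit is known by then, because every segment sharing a CZ gate with $s$ has started.

Expand the circuit as a sum over the values $x$ of the segments. The term $x$ acquires the sign
\[
(-1)^{\Omega(x\oplus u)+x\cdot\Gamma u}=(-1)^{\Omega(x)+\Omega(u)} .
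\]
Up to a global phase, this is the sign applied by the CZ gates.

\emph{From the circuit to the state.} Lemma 1 applies to a CZ-aware protocol, with the CZ gates regarded as a fixed part of $C$. Feed $\ket+$ into every input, and replace every call by a swap with a fresh local qubit in state $\ket+$. By linearity, run $\tau$ produces $\gamma_\tau\ket\Gamma$. This prepares $\ket\Gamma$ with the same distribution of ebit counts.

\emph{Any number of QPUs.} The Schmidt rank of $\ket\Gamma$ between QPU $i$ and the rest is $2^{\rho_i}$~\cite{HEB}. Local operations cannot increase it, and each ebit at most doubles it. So in every run of positive probability, QPU $i$ receives at least $\rho_i$ ebit halves, and $e\geq\frac12\sum_i\rho_i$.

For the upper bound, local CZ gates remove the terms of $\Omega$ that lie within one QPU. The remaining terms depend on the variables of QPU $i$ only through $\rho_i$ linear forms. Local CNOT gates, found by Gaussian elimination, turn these forms into $\rho_i$ qubits and leave the other qubits in state $\ket+$. The QPU with the largest $\rho_i$ prepares this reduced state and teleports the other shares, after which all QPUs undo the local gates. The number of ebits is
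\[
\sum_i\rho_i-\max_i\rho_i\leq\Bigl(2-\frac2k\Bigr)\cdot\frac12\sum_i\rho_i .
\]
For $k=2$ this is optimal.

\emph{Three QPUs.} Bravyi, Fattal and Gottesman~\cite{BFG} show that local Clifford gates turn any three-party stabiliser state into one-qubit states, $b$ Bell pairs and $g$ three-party GHZ states. Their construction is linear algebra over $\mathbb F_2$ and takes polynomial time. Hence $b+2g$ ebits suffice.

For the converse, build a circuit with one wire for each of these $b+g$ states. Place its input and output in one QPU sharing that state, and place a one-qubit diagonal gate on it in each of the others. This placement has $b+2g$ cuts. The shared states provide all the linked copies it needs, by the usual cat-entangler and with no further ebits. Any preparation of $\ket\Gamma$ thus yields a faithful protocol for this placement. By Theorem 1, it uses at least $b+2g$ ebits on average. \hfill$\square$

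\end{document}
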